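\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Var}{\operatorname{Var}}

\title{The Golden Ratio Threshold for Truthful Allocation of Electric Power
under Convex Quadratic Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Power allocation gives rise to auctions in which the supply is limited by a convex
quadratic constraint. When demands are single complex numbers, Chau, Elbassioni and
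Khonji gave truthful approximation schemes. For a general convex quadratic constraint
with non-negative coefficients, the best known results were a $0.618$-approximation,
hardness above $91/92$, and a truthful $0.086$-approximation. This paper determines the
approximability of the general problem. It is NP-hard to improve on the ratio
$\frac{\sqrt5-1}{2}\approx0.618$ by any constant. The same ratio is attained, up to any
$\epsilon>0$, by a truthful-in-expectation mechanism for multi-minded users with private
demands, under any fixed number of such constraints. For one constraint and public
demands, it is also attained by a universally truthful mechanism. More generally, we find
the entire trade-off between welfare and capacity violation, for quadratic constraints and
for $\ell_p$-norm constraints with integer $p\ge2$. An $\alpha$-fraction of the optimal
welfare can be approached truthfully with violation $\beta$ if the $p$-th moment of a
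Poisson variable with mean $\alpha$ is at most $\beta^p$, and is NP-hard to obtain otherwise.
\end{abstract}

\section{Introduction}\label{sec:intro}

In most combinatorial auctions, the supply of each good imposes one linear inequality.
Electric power is different. Heating grows with the square of the current, so the limits
of lines and transformers are quadratic in the allocated demands.

The simplest model of this kind is the \emph{complex-demand knapsack problem} (CKP) of
Yu and Chau~\cite{YC13}. A demand is a complex number, made of active and reactive power,
and the magnitude of the total demand is bounded. Chau, Elbassioni and Khonji~\cite{CEK16}
gave a truthful polynomial-time approximation scheme (PTAS) for multi-minded users whose
demands have arguments in $[0,\frac\pi2-\delta]$. They also gave a truthful mechanism that
obtains the full optimal welfare if the capacity may be exceeded by a factor of $1+\epsilon$.

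Both results use the fact that a demand has only two coordinates. A load profile over many
time slots has many coordinates, and so does the vector of loads in a network. The natural
constraint is then $z^\top Wz\le C$, where $z$ is the total demand and $W$ is positive
semidefinite with non-negative entries. Klimm, Pfetsch, Raber and Skutella~\cite{KPRS22}
studied this general problem. They obtained the approximation ratio $\frac{\sqrt5-1}2$,
showed that ratios above $91/92$ are NP-hard, and gave a truthful mechanism of ratio about
$0.086$ for users with one publicly known demand each. Their work leaves two basic questions.
How well can the problem be approximated? How much of that welfare survives when the users
are selfish?

In this paper, we answer the first question exactly, and the second for randomized
mechanisms. We use the bi-criteria framework of~\cite{CEK16}, in which an
$(\alpha,\beta)$-approximation obtains an $\alpha$-fraction of the optimum and exceeds the
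capacity, measured in norm, by a factor of at most $\beta$. Let $\Poi(\alpha)$ be a Poisson
variable with mean $\alpha$, and define
\[
M_p(\alpha)\triangleq\E\big[\Poi(\alpha)^p\big].
\]
Thus $M_2(\alpha)=\alpha+\alpha^2$ and $M_3(\alpha)=\alpha+3\alpha^2+\alpha^3$. For
constraints of degree $p$, we show that the boundary of tractability is the curve
$M_p(\alpha)=\beta^p$. When no violation is allowed, the threshold is the positive root
$\alpha_p$ of $M_p(\alpha)=1$:
\[
\alpha_2=\tfrac{\sqrt5-1}{2},\qquad \alpha_3=\sqrt2-1,\qquad \alpha_4\approx0.285 .
\]

\subsection{Contribution}

We prove three theorems. Table~\ref{tab} compares their quadratic case with earlier work.

\begin{enumerate}
\item If $M_p(\alpha)>\beta^p$, then an $(\alpha,\beta)$-approximation is NP-hard, even for
one constraint, unit values and $0/1$ demand vectors (Theorem~\ref{thm:hard}). In particular,
the golden ratio algorithm of~\cite{KPRS22} is optimal.
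\item If $M_p(\alpha)\le\beta^p$, then there is a truthful-in-expectation
$(\alpha-\epsilon,\beta)$-approximation (Theorem~\ref{thm:tie}). It allows multi-minded users
who may lie about both demands and values, and any fixed number of constraints. It also yields
a deterministic, non-truthful algorithm with the same guarantee.
\item In the model of~\cite{KPRS22}, the ratio $\alpha_2-\epsilon$ is attained by a universally
truthful mechanism (Theorem~\ref{thm:univ}).
\end{enumerate}

Our mechanisms are randomized, whereas those of~\cite{CEK16,KPRS22} are deterministic. We do
not determine the best ratio of a deterministic truthful mechanism.

\begin{table}[h]
\centering\footnotesize
\begin{tabular}{lll}
\toprule
 & Previous~\cite{KPRS22} & This paper\\
\midrule
Inapproximability & above $91/92$ & above $0.618\ldots$ (Sec.~\ref{sec:hard})\\
Algorithm, one constraint & $0.618\ldots$ & shown to be optimal\\
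Algorithm, $r=O(1)$ constraints & a constant depending on $r$ & $0.618\ldots-\epsilon$ (Sec.~\ref{sec:tie})\\
Mechanism, public demands & $0.086$, deterministic & $0.618\ldots-\epsilon$, universally truthful (Sec.~\ref{sec:univ})\\
Mechanism, multi-minded & --- & $0.618\ldots-\epsilon$, truthful in expectation (Sec.~\ref{sec:tie})\\
Bi-criteria boundary & --- & $\alpha+\alpha^2=\beta^2$ (Secs.~\ref{sec:hard} and~\ref{sec:tie})\\
\bottomrule
\end{tabular}
\caption{Results for convex quadratic constraints in unbounded dimension}
\label{tab}
\end{table}

\section{Related Work}\label{sec:related}

A fixed number of linear constraints admits a PTAS~\cite{FC84}, which begins by guessing the
most valuable items. Dobzinski and Nisan~\cite{DN10} made such guessing part of a truthful
mechanism for multi-minded users. We use the same first step.

For quadratic constraints, CKP has no fully polynomial approximation
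scheme~\cite{Woe00,YC13}. It has no approximation at all without violation once demands can
form obtuse angles~\cite{CEK16}, which is the reason for requiring $W$ to have non-negative
entries. Elbassioni and Nguyen~\cite{EN17} extended the PTAS to matrices given by a
non-negative factorization of fixed rank. Khonji, Chau and Elbassioni~\cite{KCE20} extended it
to radial networks of fixed size. The work closest to ours is~\cite{KPRS22}, and the quadratic
part of our relaxation is a polyhedral form of theirs.

Poisson moments appear in the rounding of Makarychev and Sviridenko~\cite{MS18} for
minimizing convex costs when every demand must be served. Paccagnan and Gairing~\cite{PG21}
proved matching hardness for congestion games. These results correspond to the end $\alpha=1$
of our curve. Our reduction uses Feige's partition systems~\cite{Fei98}, with a Poisson
soundness analysis in the spirit of~\cite{DMMS20,BFF21,PG21}. In a knapsack problem the solution
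may choose how many items to take and may concentrate them on a few gadgets, and the analysis
has to allow for this.

Our first mechanism is maximal in distributional range~\cite{DD13}. It realizes a scaled
fractional solution exactly, as do Lavi and Swamy~\cite{LS11}, and it equalizes survival
probabilities as in Archer et al.~\cite{APTT03}. Our second mechanism cancels an award whenever a
higher bid would have lost, an operation called output ironing by Parkes and Duong~\cite{PD07}.
The main work there is to design a relaxation for which this operation costs almost nothing.

\section{Problem Definitions and Notations}\label{sec:model}

We first define the optimization problem, then its strategic version, and finally describe how
it arises in power systems. Inequalities between vectors are component-wise.

\subsection{Vector-demand Knapsack Problem (non-strategic version)}

A \emph{load function of degree $p$} is a map $f:\RR_+^m\to\RR_+$ of one of two kinds.
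\begin{itemize}
\item[(Q)] $f(z)=z^\top Wz$, where $W$ is a rational symmetric positive semidefinite matrix with
non-negative entries. Here $p=2$.
\item[(P)] $f(z)=\sum_{t=1}^m w_tz_t^p$, where the $w_t\ge0$ are rational and $p\ge2$ is an integer.
\end{itemize}
We are given load functions $f^1,\dots,f^r$ of degree $p$ and rational capacities
$C^1,\dots,C^r\ge0$. The numbers $p$ and $r$ are fixed, while $m$ is part of the input. Demands
are measured in a public unit and lie in $\cD\triangleq\{0,1,\dots,\Delta\}^m$, where $\Delta$ is
written in binary. User $k\in[n]$ has a demand $d_k\in\cD$ and a rational value $v_k\ge0$. The
problem is
\[
\textsc{(VKP)}\qquad \max_{x\in\{0,1\}^n}\ \sum_kv_kx_k\quad\text{subject to}\quad
f^i\Big(\sum_kd_kx_k\Big)\le C^i\quad(i\in[r]).
\]
The problem of~\cite{KPRS22} is the case (Q) in which $m=n$ and $d_k$ is the unit vector $e_k$.
Conversely, a Gram matrix puts any instance of kind (Q) in that form.

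\subsection{Multi-minded Vector-demand Knapsack Problem (strategic version)}

In \textsc{MultiVKP}, user $k$ declares a list $D_k\subseteq\cD$ with a rational value for each
entry. The list contains $0$, with value $0$. As in~\cite{CEK16}, surplus power can be discarded, so
\[
v_k(d)\triangleq\max\{v_k(d'):d'\in D_k,\ d'\le d\}\qquad(d\in\cD).
\]
An allocation $(d_1,\dots,d_n)\in\cD^n$ is \emph{feasible} if $f^i(\sum_kd_k)\le C^i$ for all $i$.
Its welfare is $\sum_kv_k(d_k)$, and $\OPT$ is the largest welfare of a feasible allocation. Both the
lists and the values are private.

\subsection{Approximation Algorithms}

\begin{definition}
Let $\alpha\in(0,1]$ and $\beta\ge1$. An $(\alpha,\beta)$-approximation returns an allocation with
welfare at least $\alpha\cdot\OPT$ and with $f^i(\sum_kd_k)\le\beta^pC^i$ for all $i$. For a randomized
algorithm, the welfare bound is in expectation and the capacity bounds must hold in every outcome.
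\end{definition}

We use the standard expansion
\begin{equation}\label{eq:touchard}
M_j(a)=\sum_{\pi}a^{|\pi|},
\end{equation}
where $\pi$ ranges over the partitions of $[j]$ and $|\pi|$ is the number of blocks. It shows that
$M_j((1-\gamma)a)\le(1-\gamma)M_j(a)$ for $\gamma\in[0,1]$. Since Poisson variables are integers, we
also have $M_j(a)\le M_p(a)$ for $1\le j\le p$.

\subsection{Truthful Mechanisms}

A mechanism maps declarations to an allocation and payments. The utility of a user is her true value
for what she receives, minus her payment.

\begin{definition}
A randomized mechanism is \emph{truthful in expectation} if a true declaration maximizes each user's
expected utility, whatever the others declare. It is \emph{universally truthful} if this holds for
every fixed outcome of its random choices.
\end{definition}

We use two standard facts. First, call $q=(q_{k,d})$ a \emph{profile} if $q_{k,\cdot}$ is a probability
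distribution on $\cD$ for each $k$. Let $\cR$ be a set of profiles that does not depend on the declarations.
Suppose a mechanism picks $q\in\cR$ maximizing $\sum_{k,d}q_{k,d}v_k(d)$, gives $d$ to user $k$ with
probability exactly $q_{k,d}$, and charges her the VCG payment
\begin{equation}\label{eq:vcg}
\max_{q'\in\cR}\sum_{l\ne k}\sum_dq'_{l,d}v_l(d)-\sum_{l\ne k}\sum_dq_{l,d}v_l(d).
\end{equation}
Then it is truthful in expectation~\cite{DD13,LS11}. Second, suppose each user has one public demand.
A deterministic rule is \emph{monotone} if a winner who raises her bid remains a winner. A monotone rule
is truthful when each winner pays the infimum of her winning bids~\cite{NRTV07}.

\subsection{Application to Power Allocation in Electric Systems}

Consider one line over many time slots, and let a demand list the non-negative active and reactive power
of a user in each slot. At nominal voltage, the energy dissipated in the line is proportional to
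$\|\sum_kd_k\|_2^2$. A bound on this energy is a constraint of degree two. With a single slot, it is the
constraint of CKP for demands in the first quadrant.

Next, consider a connected resistive network of any topology with one source, and let $z$ be the vector of
currents drawn at the other buses. The total loss is $z^\top Wz$, where $W$ is the inverse of the grounded
conductance Laplacian. This matrix is positive definite and has non-negative entries, so a loss budget is of
kind (Q). Applications to gas pipelines and processor speed scaling are described in~\cite{KPRS22}.

\section{Hardness of Power Allocation with Vector Demands}\label{sec:hard}

In this section, we show that no efficient algorithm can cross the curve $M_p(\alpha)=\beta^p$. Incentives
play no role here.

\begin{theorem}\label{thm:hard}
Fix an integer $p\ge2$, and $\alpha\in(0,1]$ and $\beta\ge1$ with $M_p(\alpha)>\beta^p$. Unless P=NP,
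\textsc{VKP} has no polynomial-time $(\alpha,\beta)$-approximation. Unless NP=RP, it has no randomized one.
This holds for the single load function $f(z)=\sum_tz_t^p$, with unit values and demands in $\{0,1\}^m$.
\end{theorem}

\noindent{\bf Remark.} For $p=2$ and $\alpha=1$, the theorem rules out every violation factor below $\sqrt2$.
Hence the $(1,1+\epsilon)$-approximation of~\cite{CEK16} has no analogue in unbounded dimension.

\medskip
We reduce from \textsc{Label Cover}. An instance is a bipartite graph with sides $A$ and $B$, alphabets
$\Sigma_A$ and $\Sigma_B$, and a map $\pi_{ab}:\Sigma_A\to\Sigma_B$ for each edge $ab$. A labeling $\sigma$
satisfies $ab$ if $\pi_{ab}(\sigma(a))=\sigma(b)$. We use the following consequence of the PCP theorem and
parallel repetition~\cite{Raz98,Fei98}. For each $\delta>0$, it is NP-hard to distinguish instances in which
some labeling satisfies all edges from instances in which none satisfies more than a $\delta$-fraction. This
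holds when each side of the graph is regular, and the degrees and alphabet sizes are bounded in terms of $\delta$.

We also need a comparison with the Poisson distribution. Let $g:\RR_+\to\RR_+$ be convex, non-decreasing and
$\Lambda$-Lipschitz, with $g(0)=0$. Put $G(\mu)\triangleq\E\,g(\Poi(\mu))$. With $N\sim\Poi(\mu)$ we have
\[
G'(\mu)=\E[g(N+1)-g(N)],\qquad G''(\mu)=\E[g(N+2)-2g(N+1)+g(N)].
\]
So $G$ is also convex, non-decreasing and $\Lambda$-Lipschitz, and $G(0)=0$.

\begin{lemma}\label{lem:poisson}
Let $Z_1,\dots,Z_R$ be independent, bounded, non-negative integer variables with $\Pr[Z_j>0]\le\eta$ for all
$j$. Let $\mu=\sum_j\E Z_j$. Then $\E\,g(\sum_jZ_j)\ge G(\mu)-\Lambda\eta\mu$.
\end{lemma}
\begin{proof}
Discard variables that are always zero. Let $q_j=\Pr[Z_j>0]$, $I_j=\one[Z_j>0]$ and
$h_j=\E[Z_j\mid Z_j>0]\ge1$. Jensen's inequality, conditioned on the $I_j$, gives
$\E\,g(\sum_jZ_j)\ge\E\,g(\sum_jh_jI_j)$.

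Since $1-e^{-q_j}\le q_j$, we can couple $I_j$ with $N_j\sim\Poi(q_j)$ so that $I_j\ge\one[N_j>0]$, independently
for different $j$. Then $\E|I_j-N_j|\le2(q_j-1+e^{-q_j})\le q_j^2$. Replacing each $I_j$ by $N_j$ therefore
changes the expectation by at most $\Lambda\sum_jh_jq_j^2\le\Lambda\eta\mu$.

Finally, generate $N_j$ from $N_j'\sim\Poi(h_jq_j)$ by keeping each point with probability $1/h_j$. Then
$\E[h_jN_j\mid N_j']=N_j'$. By Jensen's inequality again,
$\E\,g(\sum_jh_jN_j)\ge\E\,g(\sum_jN_j')=G(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $g(x)=x^p$ up to a point $x_0$, continued along its tangent afterwards. Then $g(x)\le x^p$ everywhere. By
monotone convergence, we can fix $x_0$ so that $G(\alpha)>\beta^p$. Let $\Lambda$ be the Lipschitz constant of
$g$. Choose $\eta\in(0,1)$ with
\begin{equation}\label{eq:eta}
G(\alpha)-2\Lambda\eta(\beta+1)>\beta^p,
\end{equation}
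and take a \textsc{Label Cover} instance with $\delta=\eta^6$. Write $\Gamma(b)$ for the neighbors of $b\in B$.

There is one user for each pair $(a,x)\in A\times\Sigma_A$, with value $1$. There is one coordinate for each pair
$(b,h)$, where $b\in B$ and $h$ is a function from $\Sigma_B$ to $\Gamma(b)$. The demand of user $(a,x)$ at
coordinate $(b,h)$ is $1$ if
\[
a\in\Gamma(b)\quad\text{and}\quad h(\pi_{ab}(x))=a,
\]
and is $0$ otherwise. The number $m$ of coordinates is a constant multiple of $|B|$. We set $C=m$.

Suppose that $\sigma$ satisfies all edges, and serve the users $(a,\sigma(a))$. Coordinate $(b,h)$ is used by
exactly one of them, the one with $a=h(\sigma(b))$. So the load equals $m$, and $\OPT\ge|A|$.

Conversely, suppose that no labeling satisfies more than a $\delta$-fraction of the edges. We show that every
set $S$ of users with load at most $\beta^pm$ has $|S|<\alpha|A|$. Assume otherwise. By removing users, we may
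assume $\alpha|A|\le|S|\le|A|$. Let $S_a=\{x:(a,x)\in S\}$, and let $\mu_b$ be the average of $|S_a|$ over
$a\in\Gamma(b)$. For a uniformly random $b$, regularity gives $\alpha\le\E\mu_b\le1$.

Fix $b$ and choose $h$ uniformly. The total demand at $(b,h)$ is $z_{b,h}=\sum_{j\in\Sigma_B}Z_{b,j}$, where
\[
Z_{b,j}\triangleq\big|\{x\in S_a:\pi_{ab}(x)=j\}\big|\quad\text{for }a=h(j).
\]
The $Z_{b,j}$ are independent, and their means add up to $\mu_b$. Since $\E z_{b,h}^p\le\beta^p$ and $p\ge2$,
Jensen's inequality gives $\E\mu_b^2\le\beta^2$.

Call $a$ \emph{heavy} if $|S_a|>\eta^{-3}$, and \emph{light} otherwise. Call $b$ \emph{bad} if one of the
following holds.
\begin{itemize}
\item[(i)] More than an $\eta$-fraction of $\Gamma(b)$ is heavy.
\item[(ii)] For some label $j$, more than an $\eta$-fraction of the vertices $a\in\Gamma(b)$ are light and have
$j\in\pi_{ab}(S_a)$.
\end{itemize}
At most an $\eta^3$-fraction of $A$ is heavy, so (i) has probability at most $\eta^2$. To bound (ii), give each
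such $b$ its label $j$, and give each light $a$ with $S_a\neq\emptyset$ a uniformly random label from $S_a$. The
expected fraction of satisfied edges is at least $\Pr[\text{(ii)}]\cdot\eta\cdot\eta^3$. Hence
$\Pr[\text{(ii)}]\le\delta/\eta^4=\eta^2$. By the Cauchy--Schwarz inequality,
\[
\E\big[\mu_b\one[b\text{ is bad}]\big]\le\beta\sqrt{2\eta^2}\le2\beta\eta .
\]

If $b$ is not bad, then $\Pr[Z_{b,j}>0]\le2\eta$ for every $j$. Let $\mu_b'=\mu_b$ for these $b$, and
$\mu_b'=0$ for bad $b$. Lemma~\ref{lem:poisson} and the properties of $G$ give
\[
\beta^p\ge\E\,g(z_{b,h})\ge\E\big[G(\mu_b')-2\Lambda\eta\mu_b'\big]
\ge G(\E\mu_b')-2\Lambda\eta\ge G(\alpha)-2\Lambda\beta\eta-2\Lambda\eta .
\]
This contradicts~\eqref{eq:eta}. So an $(\alpha,\beta)$-approximation distinguishes the two cases.

For a randomized algorithm, apply the reduction with some $\alpha'<\alpha$ that still has
$M_p(\alpha')>\beta^p$. In the first case, the algorithm serves at least $\alpha'|A|$ users with probability at
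least $(\alpha-\alpha')/|\Sigma_A|$. In the second case, it never does.
\end{proof}

The algorithm of~\cite{KPRS22} has ratio $\frac{\sqrt5-1}2$ for one constraint of kind (Q). This gives the following.

\begin{corollary}
Unless P=NP, the best polynomial-time approximation ratio for packing under one convex quadratic constraint with
non-negative coefficients is exactly $\frac{\sqrt5-1}2$.
\end{corollary}

\section{An Optimal Truthful-in-Expectation Mechanism for \textsc{MultiVKP}}\label{sec:tie}

In this section, we match Theorem~\ref{thm:hard} along the whole curve.

\medskip
\noindent{\bf Overview of Technique.} We guess a constant number of users and keep only those other demands that are
small compared with the remaining capacity. A linear program describes fractional allocations of the small demands.
If we scale a solution by $\alpha$ and round it independently, the expected load is at most $M_p(\alpha)$ times the
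remaining capacity. The load is concentrated in any dimension, so the rounding rarely fails. With limited independence,
we can compute the failure probabilities and correct for them exactly. Lowering a demand never violates the program,
which lets us optimize over a range that is independent of the declared lists.

\subsection{Small Demands}\label{sec:small}

For a load function $f$ and $s,z\ge0$, let $f_s(z)\triangleq f(s+z)-f(s)$. This is a polynomial in $(s,z)$ with
non-negative coefficients, and each monomial has degree between $1$ and $p$ in $z$. So it is non-decreasing in $s$
and in $z$, and superadditive in $z$. It is also convex in $z$.

We need two more inequalities. If $z=\sum_lz_l$ with $z_l\ge0$, then convexity and Euler's identity give
\begin{equation}\label{eq:euler}
\sum_l\big(f_s(z)-f_s(z-z_l)\big)\le\langle\nabla f_s(z),z\rangle\le p\,f_s(z).
\end{equation}
Also, $f_s(\lambda z)\le\lambda^pf_s(z)$ for $\lambda\ge1$. Writing
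$z+d=(1-\theta)\frac z{1-\theta}+\theta\frac d\theta$, we get for $\theta\in(0,1)$ and $z,d\ge0$
\begin{equation}\label{eq:split}
f_s(z+d)\le(1-\theta)^{1-p}f_s(z)+\theta^{1-p}f_s(d).
\end{equation}

Fix $\gamma,\theta\in(0,1)$, and let $K\triangleq\lceil r/(\gamma\theta^p)\rceil$.

\begin{definition}\label{def:guess}
A \emph{guess} is a set $T$ of at most $K$ users, with demands $d_k\in\cD$ for $k\in T$, whose sum $s$ satisfies all
$r$ constraints. Its \emph{remaining capacities} are $c_s^i\triangleq C^i-f^i(s)$. A demand $d$ is \emph{small} if
$f_s^i(d)\le\theta^pc_s^i$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:guess}
Take an optimal allocation $(d_k^*)$, and guess its $\min\{K,n\}$ most valuable users with their demands. The other
users whose demands $d_k^*$ are not small have total value at most $\gamma\cdot\OPT$.
\end{lemma}
\begin{proof}
Superadditivity gives $\sum_{k\notin T}f_s^i(d_k^*)\le c_s^i$. So at most $\theta^{-p}$ users fail the test for each $i$.
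Each of them has value at most $\OPT/K$.
\end{proof}

\begin{lemma}\label{lem:conc}
Suppose $\theta\le\gamma/(2p^2)$ and $c\ge0$. Let $X_1,\dots,X_n$ be $(2p+1)$-wise independent random vectors in $\RR_+^m$
with finite supports. Assume that $f_s(X_l)\le\theta^pc$ always, and that $\E f_s(\sum_lX_l)\le(1-\gamma)c$. Then, for each
$k$ and each possible value $d$ of $X_k$,
\[
\Pr\Big[f_s\Big(\sum_lX_l\Big)>c\ \Big|\ X_k=d\Big]\le\frac{16p^2\theta}{\gamma^2}.
\]
\end{lemma}
\begin{proof}
If $c=0$, the load is always zero. Assume $c>0$, and let $F=f_s(\sum_{l\ne k}X_l)$. Each monomial of $F^2$ involves at most
$2p$ of the vectors. So the mean and variance of $F$, conditioned on $X_k=d$, are the same as under full independence. We
bound them in that case. By monotonicity, $\E F\le(1-\gamma)c$.

For $l\ne k$, let $F_l$ be $F$ with $X_l$ omitted. By~\eqref{eq:split}, $F\le(1-\theta)^{1-p}F_l+\theta c$. Therefore
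$0\le F-F_l\le\theta(pF+c)$. By~\eqref{eq:euler}, $\sum_l(F-F_l)\le pF$. The Efron--Stein inequality states that
$\Var F\le\sum_l\E(F-F_l)^2$ whenever each $F_l$ does not depend on $X_l$~\cite[Thm.~3.1]{BLM13}. Hence
\[
\Var F\le p\theta\,\E[F(pF+c)]\le p^2\theta(\Var F+c^2)+p\theta c^2 .
\]
Since $p^2\theta\le\frac12$, this gives $\Var F\le4p^2\theta c^2$.

If $f_s(\sum_lX_l)>c$, then~\eqref{eq:split} implies $F>(1-\theta)^pc\ge(1-\frac\gamma2)c$. Chebyshev's inequality
completes the proof.
\end{proof}

\subsection{A Linear Relaxation}

For each load function of kind (Q), write $W=\sum_tw_ta_ta_t^\top$ with rational $w_t>0$ and integer vectors $a_t$.
Symmetric Gaussian elimination does this in polynomial time. The $a_t$ may have negative entries. Let
$\cL\triangleq\{1,1+\gamma,\dots,(1+\gamma)^J\}$, where $J$ is the least integer such that $(1+\gamma)^J$ is at least
$n\Delta$ and at least every $n\Delta\|a_t\|_1$. This grid has polynomial size and does not depend on the declarations.

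\begin{definition}
For a guess with set $T$ and sum $s$, the system \textsc{LP}$_{T,s}$ has a variable $y_{k,d}\ge0$ for each $k\notin T$ and
each small $d\in\cD$, with $\sum_dy_{k,d}\le1$ for each $k$. For each constraint, with the index $i$ omitted, it has further
variables $\lambda_{t,L}\ge0$ for $L\in\cL$, with $\sum_L\lambda_{t,L}\le1$ for each $t$.

A constraint of kind (P) contributes
\begin{align}
&\sum_{k,d}y_{k,d}\,d_t^{\,j}\le\sum_L\lambda_{t,L}L^j\quad(t\in[m],\ j\in[p]),\label{eq:P1}\\
&\sum_{t,L}w_t\lambda_{t,L}\big((s_t+L)^p-s_t^p\big)\le c_s.\label{eq:P2}
\end{align}
A constraint of kind (Q) contributes a vector variable $z$ and
\begin{align}
&\sum_{k,d}y_{k,d}\,d\le z,\qquad |a_t^\top z|\le\sum_L\lambda_{t,L}L\quad(\text{all }t),\label{eq:Q1}\\
&\sum_{t,L}w_t\lambda_{t,L}L^2\le c_s,\qquad\sum_{k,d}y_{k,d}f_s(d)\le c_s.\label{eq:Q2}
\end{align}
\end{definition}

\begin{lemma}\label{lem:lp}
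The system has the following properties.
\begin{itemize}
\item[(a)] Let $I$ be a set of users outside $T$ with small demands $d_k$, such that $s+\sum_{k\in I}d_k$ satisfies all
constraints. Then \textsc{LP}$_{T,s}$ has a solution with $y_{k,d_k}=(1+\gamma)^{-p}$ for all $k\in I$.
\item[(b)] Let $y$ be a solution and $a\in[0,1]$. Let $X_k$, for $k\notin T$, be $p$-wise independent with
$\Pr[X_k=d]=ay_{k,d}$ for $d\ne0$. Then $\E f^i_s(\sum_kX_k)\le M_p(a)c^i_s$ for all $i$.
\item[(c)] A solution remains a solution if we lower any guessed demand, or move weight from $y_{k,d}$ to $y_{k,d'}$ for
$d'\in\cD$ with $d'\le d$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\omega=(1+\gamma)^{-p}$ and $z^*=\sum_{k\in I}d_k$, so that $f_s(z^*)\le c_s$. Let $u_t=z_t^*$ in case (P), and
$u_t=|a_t^\top z^*|$ in case (Q). This is an integer. If $u_t>0$, choose $L\in\cL$ with $u_t\le L\le(1+\gamma)u_t$ and set
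$\lambda_{t,L}=\omega$. Set all other $y$ and $\lambda$ variables to zero.

In case (P), \eqref{eq:P1} holds because a sum of $j$-th powers is at most the $j$-th power of the sum. The left side
of~\eqref{eq:P2} is at most $\omega(1+\gamma)^pf_s(z^*)\le c_s$. In case (Q), take $z=\omega z^*$, which
gives~\eqref{eq:Q1}. The first sum in~\eqref{eq:Q2} is at most $f(z^*)\le f_s(z^*)$. The second is at most $f_s(z^*)$ by
superadditivity.

(b) Let $Z=\sum_kX_k$. In case (P), put $\nu_j=\sum_L\lambda_{t,L}L^j$ for a fixed $t$. These are the moments of a
non-negative random variable, so $\nu_h\le\nu_j^{h/j}$ for $h\le j$. Expand $Z_t^j$, and group the $j$-tuples of users by
their pattern $\pi$ of equal entries. Using~\eqref{eq:P1} and~\eqref{eq:touchard},
\[
\E Z_t^j\le\sum_\pi\prod_{P\in\pi}\sum_k\E X_{k,t}^{|P|}
\le\sum_\pi a^{|\pi|}\prod_{P\in\pi}\nu_{|P|}\le M_j(a)\nu_j\le M_p(a)\nu_j .
\]
Multiply by $w_t\binom pjs_t^{p-j}$, sum over $t$ and $j\in[p]$, and apply~\eqref{eq:P2}.

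In case (Q), we have $z\ge0$, and $z^\top Wz=\sum_tw_t(a_t^\top z)^2\le c_s$ by~\eqref{eq:Q1}, \eqref{eq:Q2} and Jensen's
inequality. Since $W$ has non-negative entries,
\[
\E f_s(Z)=\sum_k\E f_s(X_k)+\sum_{k\ne l}(\E X_k)^\top W(\E X_l)\le ac_s+a^2z^\top Wz\le(a+a^2)c_s .
\]

(c) Keep $\lambda$ and $z$ fixed. Each $c_s^i$ can only grow, no left side grows, and small demands stay small.
\end{proof}

\subsection{Making the Rounding Truthful}

Fix rational $\alpha\in(0,1]$ and $\beta\ge1$ with $M_p(\alpha)\le\beta^p$. For $\epsilon\in(0,1)$, set
\[
\gamma=\Big\lceil\frac{p+3}\epsilon\Big\rceil^{-1},\qquad\theta=\frac{\gamma^3}{16p^2r},\qquad a=(1-\gamma)\alpha .
\]
A guess and a solution $y$ of its system define a profile. Each $k\in T$ receives $d_k$ with probability $1$. Each $k\notin T$
receives $d\ne0$ with probability $(1-\gamma)ay_{k,d}$, and receives $0$ otherwise. Let $\cR$ be the set of all these profiles,
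with demands ranging over all of $\cD$.

The next lemma is a special case of a construction of Koller and Megiddo~\cite{KM94}. Its short proof is in the appendix.

\begin{lemma}[\cite{KM94}]\label{lem:km}
Fix $h$. Given $n$ finite distributions with rational probabilities, one can list in polynomial time the support and the
probabilities of an $h$-wise independent joint distribution with these marginals.
\end{lemma}

\noindent{\bf Algorithm} \textsc{MultiVKP-Lottery}
\begin{enumerate}
\item For each guess with $d_k\in D_k$, optimize over \textsc{LP}$_{T,s}$ using only the variables $y_{k,d}$ with $d\in D_k$.
Keep the guess and the solution whose profile has the largest declared welfare.
\item List a $(2p+1)$-wise independent distribution of $(X_k)_{k\notin T}$ with $\Pr[X_k=d]=ay_{k,d}$ for $d\ne0$. Call an
outcome \emph{good} if $f_s^i(\sum_kX_k)\le\beta^pc_s^i$ for all $i$. Compute $\rho_{k,d}=\Pr[\text{good}\mid X_k=d]$ for each
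possible $d\ne0$.
\item Give $d_k$ to each $k\in T$, and draw an outcome. If it is good, give each nonzero $X_k$ to user $k$ with probability
$(1-\gamma)/\rho_{k,X_k}$. All other users receive $0$.
\item Charge the payments~\eqref{eq:vcg}.
\end{enumerate}

\begin{theorem}\label{thm:tie}
Fix $p$, $r$, $\epsilon>0$, and rational $\alpha\in(0,1]$ and $\beta\ge1$ with $M_p(\alpha)\le\beta^p$. Then
\textsc{MultiVKP-Lottery} is a polynomial-time, truthful-in-expectation $(\alpha-\epsilon,\beta)$-approximation for
\textsc{MultiVKP}. There is also a deterministic polynomial-time algorithm with the same guarantee. In particular, the ratio
$\alpha_p-\epsilon$ is attainable with no violation.
\end{theorem}
\begin{proof}
Step 1 optimizes exactly over $\cR$. Indeed, take any guess and solution, and replace each demand $d$ of user $k$ by a demand
$d'\in D_k$ with $d'\le d$ and the same value. By Lemma~\ref{lem:lp}(c), the new profile is in $\cR$, and its welfare is
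unchanged. Step 1 solves polynomially many linear programs of polynomial size, because $K$ is a constant. The same procedure
computes the payments.

By Lemma~\ref{lem:lp}(b), $\E f_s^i(\sum_kX_k)\le M_p(a)c_s^i\le(1-\gamma)\beta^pc_s^i$. Apply Lemma~\ref{lem:conc} with
$c=\beta^pc_s^i$ and take a union bound over $i$. This gives $\rho_{k,d}\ge1-\gamma$, so Step 3 is well defined. User
$k\notin T$ receives $d\ne0$ with probability
\[
ay_{k,d}\cdot\rho_{k,d}\cdot\frac{1-\gamma}{\rho_{k,d}}=(1-\gamma)ay_{k,d}.
\]
The chosen profile is thus realized exactly. Since $\cR$ does not depend on the declarations, the mechanism is truthful in
expectation. In every outcome, the $i$-th load is at most $f^i(s)+\beta^p(C^i-f^i(s))\le\beta^pC^i$.

By Lemmas~\ref{lem:guess} and~\ref{lem:lp}(a), some profile in $\cR$ has welfare at least
\[
(1-\gamma)a(1+\gamma)^{-p}(1-\gamma)\OPT\ge\alpha(1-\gamma)^{p+3}\OPT\ge(\alpha-\epsilon)\OPT .
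\]
For the deterministic algorithm, return the guess together with the most valuable good outcome listed in Step 2, or the guess
alone if there is none. Its welfare is at least the expected welfare of the lottery. For the last claim, take $\beta=1$ and a
rational $\alpha\le\alpha_p$ close to $\alpha_p$.
\end{proof}

\section{An Optimal Universally Truthful Mechanism for Quadratic \textsc{VKP}}\label{sec:univ}

In this section, we work in the model of~\cite{KPRS22}. A set $S$ of users is feasible if $f(\one_S)\le C$, where
$f(z)=z^\top Wz$. The matrix $W$ is public and the values are private. A user with $W_{kk}=0$ has a zero row and can always be
served, while a user with $W_{kk}>C$ can never be served. So we assume $0<W_{kk}\le C$ for all $k$.

\medskip
\noindent{\bf Overview of Technique.} We draw a random threshold for each user in advance, and tentatively accept her if her
fractional share reaches it. This is not monotone, because a higher bid changes the shares of the others and may make the
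tentative set infeasible. We therefore let a user win only if she would also be accepted at every higher bid. A union bound over
all higher bids would be too weak, since their number is not constant. We avoid it by making the relaxation \emph{steep}: a
positive share becomes nearly $1$ when the bid rises by a constant factor. Users with shares near $1$ can be served regardless of
the rounding.

\subsection{A Steep Relaxation}

For $\epsilon\in(0,1)$, let $\gamma=\lceil20/\epsilon\rceil^{-1}$ and $\theta=\gamma^5/64$. Use Definition~\ref{def:guess} with
$p=2$, $r=1$ and $d_k=e_k$. For a guess $T$, write $s=\one_T$, $c=C-f(s)$ and $c_0=(1-7\gamma)c$. Call $k\notin T$ small if $e_k$
is small. If $c=0$, no user is small. For $y\ge0$ supported on the small users, define
\[
Q(y)\triangleq f_s(y)+\sum_kW_{kk}y_k,\qquad
H(y)\triangleq Q(y)+\frac{c_0}\gamma\max\{0,\ \|y\|_\infty-1+\gamma\}.
\]
Both functions are convex and non-decreasing, and both vanish at $0$. Let $\cY_T$ be the set of points $x=s+y$ with $H(y)\le c_0$.
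Then $\cY_T\subseteq[0,1]^n$. For each small $k$,
\begin{equation}\label{eq:single}
H((1-\gamma)e_k)\le2f_s(e_k)\le2\theta^2c\le c_0 .
\end{equation}
Let $\cY=\bigcup_T\cY_T$ and $\Phi(v)\triangleq\max_{x\in\cY}v\cdot x$.

\begin{lemma}\label{lem:phi}
$\Phi(v)\ge(1-8\gamma)\,\alpha_2\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $T$ consist of the $K$ most valuable users of an optimal set, or of all of them if there are fewer. Let $I$ be the other users
of that set who are small. As in Lemma~\ref{lem:guess}, $T\cup I$ has value at least $(1-\gamma)\OPT$. Let $a=(1-7\gamma)\alpha_2$
and $y=a\one_I$. Then
\[
H(y)=Q(y)=a\sum_{k\in I}f_s(e_k)+a^2f(\one_I)\le(a+a^2)c\le c_0 .\qedhere
\]
\end{proof}

The second term of $H$ lets spare capacity be used to raise all shares at once. So capacity is always valuable, and a user with a
positive share must be bidding enough to justify the capacity she uses. The next lemma makes this precise.

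\begin{lemma}\label{lem:steep}
Let $x\in\cY$ attain $\Phi(v)$, and suppose $x_k>0$. Then some $x'\in\cY$ has $x'_k\ge1-\gamma$ and
\[
\sum_{l\ne k}v_lx'_l\ge\sum_{l\ne k}v_lx_l-\frac{6v_k}\gamma .
\]
\end{lemma}
\begin{proof}
If $x_k\ge1-\gamma$, take $x'=x$. Otherwise write $x=s+y\in\cY_T$. Then $k$ is small and $c_0>0$. Let $V=v\cdot y$ and
$w=\partial Q(y)/\partial y_k\ge W_{kk}>0$.

For a small $\zeta>0$, consider $(1+\zeta)y-\xi e_k$ with $\xi=3\zeta c_0/(\gamma w)$. It is non-negative, because $y_k>0$. We have
$\langle\nabla Q(y),y\rangle\le2Q(y)\le2c_0$ and $\|y\|_\infty\le1$. So this move changes $H$ by at most
\[
2\zeta c_0-\xi w+\frac{\zeta c_0}\gamma+O(\zeta^2)=2\zeta c_0\Big(1-\frac1\gamma\Big)+O(\zeta^2)<0 .
\]
The move is therefore allowed, and optimality gives $\zeta V\le\xi v_k$. That is,
\begin{equation}\label{eq:price}
\frac{wV}{c_0}\le\frac{3v_k}\gamma .
\end{equation}

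Now let $\tau=\min\{1,2w/c_0\}$. Obtain $y'$ from $(1-\tau)y$ by raising its $k$-th coordinate to $1-\gamma$. If $\tau=1$, then
$H(y')\le c_0$ by~\eqref{eq:single}. If $\tau<1$, convexity gives $H((1-\tau)y)\le c_0-2w$. Raising the coordinate adds at most
$w+W_{kk}\le2w$ to $Q$, and nothing to the second term of $H$. In both cases $x'=s+y'\in\cY_T$. The other users lose at most
$\tau V$, which is at most $6v_k/\gamma$ by~\eqref{eq:price}.
\end{proof}

\subsection{Making the Rounding Monotone}

Round every positive bid down to an integer power of $1+\gamma$, and call these powers \emph{levels}. From now on, $v$ denotes the
rounded bids.

Let $\delta=\gamma^4/(8n^3)$. Fix a deterministic polynomial-time procedure that returns a guess $T$ and a rational point
$x(v)\in\cY_T$ with
\begin{equation}\label{eq:approx}
v\cdot x(v)\ge(1-\delta)\Phi(v).
\end{equation}
Such a procedure is given by the ellipsoid method~\cite{GLS88}, run for each guess. In the coordinates of the small users, $\cY_T$
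is an explicitly described convex body. It lies in the unit cube and, by~\eqref{eq:single}, contains a simplex with side $1-\gamma$.

\medskip
\noindent{\bf Algorithm} \textsc{VKP-Ironed}
\begin{enumerate}
\item Let $N=n/\gamma^2$. Draw $\omega_1,\dots,\omega_n$ independently and uniformly from $\{1/N,2/N,\dots,1\}$.
\item For any vector $v$ of rounded bids, define
\[
S_0(v)=\{k:x_k(v)\ge1-3\gamma\},\qquad S_1(v)=S_0(v)\cup\{k:\omega_k\le x_k(v)\}.
\]
Let $S(v)=S_1(v)$ if this set is feasible, and $S(v)=S_0(v)$ otherwise.
\item User $k$ wins if $v_k>0$, $v_k\ge\frac\gamma n\max_{l\ne k}v_l$, and $k\in S(u,v_{-k})$ for every level $u\ge v_k$.
\item Each winner pays the infimum of her winning bids.
\end{enumerate}

\begin{lemma}\label{lem:base}
For every $v$, the set $S_0(v)$ is feasible. If $k\notin S_0(v)$, then conditioned on any value of $\omega_k$, the set $S_1(v)$ is
infeasible with probability at most $\gamma^3$.
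\end{lemma}
\begin{proof}
Write $x(v)=s+y\in\cY_T$, and let $\bar y_l=\Pr[l\in S_1(v)\setminus T]$. Then $\bar y\le y/(1-3\gamma)$, so
\[
Q(\bar y)\le(1-3\gamma)^{-2}c_0\le(1-\gamma)c .
\]
The indicator vector of $S_0(v)\setminus T$ is at most $\bar y$, and $f_s\le Q$. So $S_0(v)$ is feasible. The vectors
$X_l=\one[l\in S_1(v)\setminus T]\,e_l$ are independent, and $\E f_s(\sum_lX_l)\le Q(\bar y)$. Each $X_l$ depends only on $\omega_l$.
Lemma~\ref{lem:conc} now bounds the conditional probability by $64\theta/\gamma^2=\gamma^3$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $v_{\max}=\max_lv_l>0$. Suppose $v_k\ge\gamma v_{\max}/n$ and $x_k(v)\ge\gamma/n$. Then:
\begin{itemize}
\item[(a)] $x_k(u,v_{-k})\ge(1-\gamma)x_k(v)$ for every level $u\ge v_k$;
\item[(b)] $k\in S_0(u,v_{-k})$ for all but at most $\gamma^{-2}$ levels $u\ge v_k$.
\end{itemize}
\end{lemma}
\begin{proof}
We omit $v_{-k}$ and write $\Phi(u)$ and $x(u)$. For $u\ge v_k$, we have $\Phi(u)\le u+nv_{\max}\le2n^2u/\gamma$. So the error
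in~\eqref{eq:approx} is at most $\rho u$, where $\rho=\gamma^3/(4n)$. Evaluating the point $x(u)$ at another bid $u'$ gives
\begin{equation}\label{eq:subgrad}
\Phi(u')\ge\Phi(u)-\rho u+x_k(u)(u'-u).
\end{equation}

(a) For a level $u>v_k$, add the two instances of~\eqref{eq:subgrad} for the pair $u,v_k$. This gives
$(x_k(v_k)-x_k(u))(u-v_k)\le2\rho u$. Since $u-v_k\ge\gamma u/2$,
\[
x_k(v_k)-x_k(u)\le4\rho/\gamma=\gamma^2/n\le\gamma\,x_k(v_k).
\]

(b) Let $u_1=(1+\gamma)v_k$. By~\eqref{eq:subgrad}, $\Phi(u_1)-\Phi(v_k)\ge(\gamma^2/n-\rho)v_k>0$. So an exact maximizer at $u_1$
gives user $k$ a positive share. Apply Lemma~\ref{lem:steep} to it. The resulting point gives the other users value at least
$\Phi(u_1)-u_1-6u_1/\gamma$. Therefore
\[
\Phi(u)\ge\Phi(u_1)-7u_1/\gamma+(1-\gamma)u .
\]
On the other hand, $\sum_{l\ne k}v_lx_l(u)\le\Phi(u_1)$. For every level $u\ge v_k$, it follows that
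\[
u\,x_k(u)\ge\Phi(u)-\rho u-\Phi(u_1)\ge(1-2\gamma)u-7u_1/\gamma .
\]
So $x_k(u)\ge1-3\gamma$ whenever $u\ge14v_k/\gamma^2$. The number of levels in $[v_k,14v_k/\gamma^2)$ is at most
$1+\ln(14/\gamma^2)/\ln(1+\gamma)$. This is at most $\gamma^{-2}$, because $\gamma\le1/20$.
\end{proof}

\begin{theorem}\label{thm:univ}
For every fixed $\epsilon>0$, \textsc{VKP-Ironed} is a universally truthful polynomial-time mechanism. It always returns a feasible
set, and its expected welfare is at least $(\frac{\sqrt5-1}2-\epsilon)\OPT$.
\end{theorem}
\begin{proof}
Fix $\omega$. Each condition in Step 3 is preserved when user $k$ raises her bid. So the rule is monotone, and Step 4 makes it
truthful. The winners form a subset of $S(v)$, which is feasible by Lemma~\ref{lem:base}.

For the running time, note that $\{k\}$ is a guess, so $\Phi(u,v_{-k})\ge u$. If $u\ge\frac1\gamma\sum_{l\ne k}v_l$,
then~\eqref{eq:approx} gives $x_k(u,v_{-k})\ge1-\delta-\gamma$, and hence $k\in S_0(u,v_{-k})$. Thus Steps 3 and 4 only need the levels
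between $\frac\gamma n\max_{l\ne k}v_l$ and $\frac{1+\gamma}\gamma\sum_{l\ne k}v_l$. There are polynomially many. If all other bids are
zero, user $k$ wins with any positive bid and pays nothing.

For the welfare, assume $v_{\max}>0$, and take a user $k$ who satisfies the hypotheses of Lemma~\ref{lem:line}. The event
$\omega_k\le(1-\gamma)x_k(v)$ has probability at least $(1-\gamma)x_k(v)-1/N\ge(1-2\gamma)x_k(v)$. Condition on it. By
Lemma~\ref{lem:line}(a), $k\in S_1(u,v_{-k})$ at every level $u\ge v_k$. So she can lose only if, at some such level, she is outside
$S_0$ and $S_1$ is infeasible. By Lemmas~\ref{lem:line}(b) and~\ref{lem:base}, this has probability at most
$\gamma^{-2}\cdot\gamma^3=\gamma$. Hence she wins with probability at least $(1-3\gamma)x_k(v)$.

The users who fail the hypotheses contribute at most $2\gamma v_{\max}$ to $v\cdot x(v)$, and $v_{\max}\le\OPT$. Rounding the bids
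loses a factor of at most $1+\gamma$. By~\eqref{eq:approx} and Lemma~\ref{lem:phi}, the expected welfare is at least
\[
(1-3\gamma)\Big(\frac{(1-\delta)(1-8\gamma)}{1+\gamma}\,\alpha_2-2\gamma\Big)\OPT
\ge(\alpha_2-15\gamma)\OPT\ge(\alpha_2-\epsilon)\OPT .\qedhere
\]
\end{proof}

\section{Conclusion}

We determined how well power can be allocated under convex quadratic constraints when the dimension of the demands is unbounded. The
threshold is $\frac{\sqrt5-1}2$, and it is one point of the curve $M_p(\alpha)=\beta^p$, which describes the trade-off between welfare
and violation for every integer degree. Truthfulness in expectation costs nothing along this curve, even with multi-minded users and
several constraints. Two questions remain open. The first is whether a deterministic truthful mechanism can reach the golden ratio. The
second is whether universal truthfulness can be achieved at this ratio for multi-minded users.

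\appendix
\section*{APPENDIX}
\section{Proof of Lemma~\ref{lem:km}}

\begin{proof}
A joint distribution of the first $k$ variables has the required property exactly when every assignment to at most $h$ of them has the
product of the prescribed probabilities. Including the empty assignment, this is a system of at most $E=(1+\sigma)^h$ linear equations,
where $\sigma$ is the total size of the given supports.

Suppose that we have a solution for $k-1$ variables with support size at most $E$. Its product with the $k$-th distribution is a solution
for $k$ variables with support size at most $E\sigma$. Restrict the system to this support and compute a basic non-negative solution. It
has at most $E$ nonzero entries. The coefficients are $0$ or $1$, and each right side is a product of at most $h$ input numbers. So the bit
length of the basic solution is bounded by a polynomial that does not depend on the earlier steps.
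\end{proof}

\end{document}
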